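\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{The Critical Point of the Randomly Stretched Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study percolation on the Poisson stretched lattice of Jonasson, Mossel and Peres, whose range of dependence is infinite in every coordinate direction. Its critical intensity satisfies $\frac1{d-1}<\lambda_c(d)\le\frac1{d-2}$ for all $d\ge3$, and it equals $\frac1{d-1}$ up to an error smaller than every power of $1/d$. In high dimensions the critical one-arm probability decays no faster than a power whose exponent tends to zero with $d$, so the model is not mean-field. We also find the exact threshold for percolation in slabs with $k$ infinite directions: it is $\frac1{k-1}$. Hence the Grimmett--Marstrand theorem fails for this model when $d\ge4$. Finally, for Ising and Potts models layered in all $d\ge2$ directions, with power-law couplings, we give a necessary and sufficient condition for a phase transition.
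\end{abstract}

\section{Introduction}

In a layered medium a single random variable affects an infinite set of bonds, and one weak layer can obstruct the whole system. The effect of such disorder on phase transitions has been studied since the work of McCoy and Wu \cite{MW} on the Ising model. See \cite{BDS,KSV} for the contact process and oriented percolation. Jonasson, Mossel and Peres \cite{JMP} introduced percolation on a lattice layered in all coordinate directions and proved that it has a phase transition when $d\ge3$. Hoffman \cite{Ho} settled the planar case. De Lima, Sidoravicius and Vares \cite{LSV} showed that every supercritical planar parameter withstands sufficiently rare weak layers. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST} gave a static proof of Hoffman's theorem, and Jahnel, Jhawar and Vu \cite{JJV} treated a continuum version. These works prove that a transition exists. As far as we know, none of them locates it, and that is our aim.

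Let $d\ge2$. For $1\le i\le d$ and $x\in\ZZ$, the \emph{ladder} $(i,x)$ is the set of bonds $\langle z,z+\mathbf e_i\rangle$ of $\ZZ^d$ with $z_i=x$. The environment consists of independent variables $J^i_x\in(0,1]$, whose law may depend on $i$ but not on $x$. Given the environment, bonds are open independently, and those in the ladder $(i,x)$ are open with probability $J^i_x$. We write $\PP$ for the joint law. It is translation invariant and mixing along $(1,\dots,1)$, so an infinite open cluster exists with probability $0$ or $1$. In the second case we say that the model \emph{percolates}.

The model of \cite{JMP}, which we call the \emph{Poisson model}, is the case
\begin{equation}\label{poisson}
\PP(J^i_x\le t)=t^{\lambda},\qquad 0<t\le1 .
\end{equation}
Equivalently, the lattice hyperplanes cut each axis at the points of a Poisson process of intensity $\lambda$, and a bond of length $\ell$ is open with probability $e^{-\ell}$. The model is increasing in $\lambda$. Let $\lambda_c(d)$ be the infimum of the intensities at which it percolates. Our main result is the following.

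\begin{theorem}\label{main}
For every $d\ge3$,
\[
\frac1{d-1}<\lambda_c(d)\le\frac1{d-2},
\]
and the lower bound also holds for $d=2$. For all sufficiently large $d$,
\begin{equation}\label{allorders}
\lambda_c(d)\le\frac1{d-1}+\exp\big(-d^{1/200}\big).
\end{equation}
\end{theorem}

Thus $\lambda_c(d)$ has the asymptotic expansion $d^{-1}+d^{-2}+d^{-3}+\cdots$ to all orders, and the series converges to a value that is never the critical one. For homogeneous percolation only the first few terms of the corresponding expansion are known \cite{HS}. The critical behaviour is also different. Write $B_R=[-R,R]^d$. In the homogeneous model in high dimensions, the critical probability of $\{0\leftrightarrow\partial B_R\}$ has order $R^{-2}$ \cite{KN}.

\begin{theorem}\label{arm}
Let $\gamma_d=d-1-1/\lambda_c(d)$, which by Theorem~\ref{main} tends to zero faster than any power of $1/d$. If $d$ is sufficiently large and $\lambda=\lambda_c(d)$, then
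\[
\PP(0\leftrightarrow\partial B_R)\ge R^{-3\gamma_d}\qquad\text{for all large }R.
\]
\end{theorem}

The next two results are exact in every dimension and allow different laws in different directions. Assume that, for some positive constants $c,C,\lambda_1,\dots,\lambda_d$,
\begin{equation}\label{tails}
c\,t^{\lambda_i}\le\PP(J^i_x\le t)\le C\,t^{\lambda_i},\qquad 0<t\le1 .
\end{equation}
A \emph{$k$-slab} is a subgraph $\ZZ^k\times[-n,n]^{d-k}$.

\begin{theorem}\label{slabs}
Let $2\le k<d$. Assume \eqref{tails}, and that the support of $J^{k+1}_0$ contains $1$. If
\begin{equation}\label{surface}
\sum_{i=1}^k\frac{\lambda_i}{1+\lambda_i}>1,
\end{equation}
then almost surely some $k$-slab contains an infinite open path. Otherwise, almost surely no $k$-slab does.
\end{theorem}

For the Poisson model, \eqref{surface} says that $\lambda>1/(k-1)$. So the connectivity of the lattice changes at each of the values $1,\frac12,\dots,\frac1{d-2}$. If $d\ge4$ and $\frac1{d-2}<\lambda\le1$, the model percolates although no $2$-slab does. For homogeneous percolation the theorem of Grimmett and Marstrand \cite{GM} excludes this at every supercritical parameter.

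Now consider the $q$-state Potts model in which a bond of the ladder $(i,x)$ contributes the factor $\exp(\beta J^i_x)$ when its two spins agree.

\begin{theorem}\label{potts}
Let $d\ge2$ and $q\ge2$, and assume \eqref{tails}. If \eqref{surface} holds with $k=d$, then for large $\beta$ the spontaneous magnetization at the origin is almost surely positive. Otherwise it vanishes almost surely for every $\beta$.
\end{theorem}

Here is the idea behind Theorem~\ref{main}. Among $L$ consecutive ladders the weakest has parameter about $L^{-1/\lambda}$, and a box of side $L$ offers $L^{d-1}$ bonds for crossing it. These balance at $\lambda=1/(d-1)$, so near this value constant factors decide the outcome. Cut each axis at the ladders that are too weak for the current scale. The interval containing a typical point is size-biased, and its length exceeds the mean spacing by a constant factor in geometric mean. Over $d-1$ independent directions this gives an exponentially large surplus of bonds. The surplus carries the cluster through a superpolynomial number of scales, by which time a tiny excess of $\lambda$ over $1/(d-1)$ has accumulated enough to take over.

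We borrow several devices. Treating weak layers as the bonds of a site-bond model comes from \cite{LSV}. Merging nearby defects and adding their strengths is common to \cite{Ho,KSV,HSST}. Our recursion for these strengths is of Derrida--Retaux type \cite{DR}, and it is solvable because memoryless laws are stable under geometric compounding, as in \cite{HMP}. Fractional moments are used much as for pinning models \cite{DGLT}.

Section~\ref{sb} contains criteria for and against percolation in a site-bond model. Section~\ref{env} organizes the environment along one axis, and Section~\ref{ren} builds the renormalized lattices. Theorems~\ref{main} and~\ref{arm} are proved in Section~\ref{proofs}. Section~\ref{app}, which uses only Section~\ref{sb}, proves Theorems~\ref{slabs} and~\ref{potts}.

\section{Site-bond percolation with random ladders}\label{sb}

Let $k\ge2$. A \emph{site-bond model} on $\ZZ_+^k$ is given by a number $\sigma$ and by independent variables $p^i_x\in(0,1]$, $x\ge0$, whose law depends only on $i$. Given these variables, each site is closed with probability $\sigma$ and each bond of the ladder $(i,x)$ is open with probability $p^i_x$, all independently. An open path must use open sites and open bonds.

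Fix $s_1,\dots,s_k>0$ such that
\begin{equation}\label{acond}
a:=\sum_{i=1}^k a_i>1,\qquad\text{where } a_i=\frac{s_i}{1+s_i}.
\end{equation}
For $M>1$ put $N_i=\lceil M^{a_i}\rceil$, $A_i=\prod_{j\ne i}N_j-2$ and $\ell=3k\log(2M)$. Choose $M_0$ so that, for all $M\ge M_0$ and all $i$,
\begin{equation}\label{Mcond}
\begin{gathered}
M\ge2^{s_i+4}k,\qquad A_i\ge2,\qquad (k+1)\prod_jN_j\le M^k,\\
2^{s_i+2}N_i\Big(\frac{1+\ell}{A_i}\Big)^{s_i}\le\frac14 .
\end{gathered}
\end{equation}
This is possible because $a_i<1<a<k$ and, as soon as $M^{a-a_i}\ge4$,
\begin{equation}\label{gain}
N_iA_i^{-s_i}\le2^{1+s_i}M^{a_i-s_i(a-a_i)}=2^{1+s_i}M^{-s_i(a-1)} .
\end{equation}

\begin{proposition}\label{criterion}
Suppose that for some $M\ge M_0$,
\begin{equation}\label{HM}
\sigma\le M^{-3k}\quad\text{and}\quad g_i:=\EE\big[(p^i_0)^{-s_i};\,p^i_0<1-M^{-3k}\big]\le M^{-2}\quad\text{for all }i.
\end{equation}
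Then the origin lies in an infinite open cluster with probability at least $1/2$.
\end{proposition}

\begin{proof}
We construct a coarse model that satisfies \eqref{HM} with $2M$ in place of $M$. Put $\varepsilon=M^{-3k}$ and $\varepsilon'=(2M)^{-3k}=e^{-\ell}$. We may assume $\sigma=\varepsilon$. Call a ladder \emph{bad} if its parameter is less than $1-\varepsilon$, and \emph{good} otherwise.

Fix a direction and omit its index. Suppose that the first $N-1$ ladders are good. The $N$ points that they join form the first \emph{block}. After each block, pass over one ladder and then make successive attempts. An attempt reads ladders until it has met either one bad ladder, when it fails, or $N-1$ good ladders, which then define the next block. The ladders between consecutive blocks form a \emph{chain}. The chains are i.i.d.\ and independent of the first $N-1$ ladders.

Let $P$ be the probability, given the environment, that all bonds and interior sites of a straight segment across a chain are open. A chain without bad ladders is a single ladder, and then $P\ge1-\varepsilon$. A chain with $j\ge1$ bad ladders has length at most $jN$, so
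\[
P\ge(1-\varepsilon)^{2jN}\prod_{\rm bad}p\ge\prod_{\rm bad}\frac p2 .
\]
Put $u=2^sNg\le1/2$. In the expectation of $\prod_{\rm bad}(2/p)^s$, a bad first ladder contributes a factor at most $u$, and so does each failed attempt. Therefore
\begin{equation}\label{chain}
\EE[P^{-s};\,j\ge1]\le(1+u)\sum_{r\ge0}u^r-1\le4u .
\end{equation}
Give the chain the parameter $p'=1-(1-P)^A$. If $j=0$ then $p'\ge1-\varepsilon^2\ge1-\varepsilon'$. If $p'<1-\varepsilon'$ then $AP\le\ell$, and so
\[
p'\ge1-e^{-AP}\ge\frac{AP}{1+AP}\ge\frac{AP}{1+\ell}.
\]
By \eqref{chain} and \eqref{Mcond}, $\EE[(p')^{-s};\,p'<1-\varepsilon']\le g/4\le(2M)^{-2}$.

A product of $k$ blocks is a \emph{box}. Declare it open if at most one of its sites and bonds is closed. A box is closed with probability at most $(M^k\varepsilon)^2\le\varepsilon'$. Its graph is $2$-connected, so the open sites of an open box are connected to each other. Between two open boxes that are adjacent in direction $i$ there are at least $A_i$ straight segments whose endpoints are both open. The bonds and interior sites of all such segments are distinct and lie outside the boxes. Given the environment and the configurations in the boxes, adjacent open boxes are therefore joined by open segments independently, each pair with probability at least the corresponding $p'$. So the boxes dominate the site-bond model with parameters $\varepsilon'$ and $p'$.

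Let $f_r$ be the probability that the origin is open and its cluster has at least $r$ sites, and let $f'_r$ be the same quantity for the coarse model. Outside an event of probability $k/M+M^{-2k}\le2k/M$, the initial ladders are good in all directions and everything in the first box is open. Hence $f_{2r}\ge f'_r-2k/M$. Iterating gives $f_{2^n}\ge1-M^{-3k}-4k/M\ge1/2$ for every $n$.
\end{proof}

\begin{remark}\label{quant}
Let $k=d$ be large, $0<\eta\le d^{-2}$, and $s_i=(1+\eta/2)/(d-1)$ for all $i$. Then we may take $M_0=\exp(\eta^{-2})$. Indeed, $a\le2$ and $a-a_i\ge1/2$, which gives the first three conditions in \eqref{Mcond}. Also $s_i(a-1)\ge\eta/(4d)\ge\frac14(\log M)^{-3/4}$ and $d\le\log M$, so the last condition follows from \eqref{gain}.
\end{remark}

\begin{corollary}\label{thick}
Assume \eqref{tails} and \eqref{surface}. There are $\sigma_*>0$ and $w_*<\infty$ such that, if $\sigma\le\sigma_*$ and $w\ge w_*$, the site-bond model with $p^i_x=wJ^i_x/(1+wJ^i_x)$ has an infinite open cluster with positive probability.
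\end{corollary}

\begin{proof}
Choose $s_i<\lambda_i$ satisfying \eqref{acond}, and take $M=M_0$. For $w\ge1$ we have $(p^i_0)^{-s_i}\le(1+1/J^i_0)^{s_i}$, which is integrable. By dominated convergence, $g_i\to0$ as $w\to\infty$.
\end{proof}

For the converse we surround the origin with weak ladders. Weak ladders are also the obstruction behind the absence of a transition for heavy-tailed stretching in \cite{HSST}.

\begin{proposition}\label{barrier}
Let $2\le k\le d$. Assume that \eqref{tails} holds and \eqref{surface} fails. Fix $\beta\ge1$ and a $k$-slab. Given the environment, open its bonds independently, those of the ladder $(i,x)$ with probability $\min(1,\beta J^i_x)$. Then there is $c>0$ such that, for all large $R$, the origin is joined to $\partial B_R$ in the slab with probability at most $R^{-c}$.
\end{proposition}

\begin{proof}
In this proof put $a_i=\lambda_i/(1+\lambda_i)$, so that $\sum_{i\le k}a_i\le1$ and $\lambda_i(1-a_i)=a_i$. Take $D$ with $D^{a_i}\ge4$ for all $i$. For $j\ge1$ put $L_i=\lceil D^{ja_i}\rceil$. Call the ladder $(i,x)$ weak if $\beta J^i_x\le\frac12D^{-j(1-a_i)}$. This has probability at least a constant times $D^{-ja_i}$.

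Let $F_j$ be the following event. For every $i\le k$, each of the intervals $[L_i,2L_i)$ and $[-2L_i,-L_i)$ contains a weak ladder, and in the first such ladder of each interval all bonds of the slab lying over $\prod_{l\le k}[-2L_l,2L_l]$ are closed. The number of bonds concerned in direction $i$ is at most a constant times $\prod_{l\ne i}D^{ja_l}\le D^{j(1-a_i)}$. Hence $\inf_j\PP(F_j)>0$.

The events $F_j$ use disjoint sets of ladders, so they are independent. On $F_j$ the cluster of the origin lies over $[-2\lceil D^j\rceil,2\lceil D^j\rceil]^k$. The claim follows.
\end{proof}

\section{The environment. Merging and pruning}\label{env}

From here to the end of Section~\ref{upper} we consider the Poisson model with $d$ large. Asymptotic notation refers to $d\to\infty$. Put
\begin{gather*}
b=d^{1/100},\qquad \tau=e^{-b},\qquad \eta=\tau^{1/100},\qquad n_*=\lfloor\tau^{-1/10}\rfloor,\qquad \lambda=\frac{1+\eta}{d-1},\\
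\alpha=d^{-1/5},\qquad \kappa=\frac\alpha\lambda,\qquad K=\Big\lceil\frac{40b}\alpha\Big\rceil,\qquad \Delta=d^{3/5},\qquad m=\lceil d^{9/10}\rceil .
\end{gather*}
Every positive power of $\tau$ is smaller than every power of $1/d$. We will also use
\begin{equation}\label{params}
(d-1)\alpha=(1+\eta)\kappa,\qquad \kappa+K\Delta=o(m),\qquad m\log d=o(d).
\end{equation}

On each positive half-axis and for each step $n\le n_*$ we construct an alternating sequence of \emph{sites} and \emph{bonds}. A site $I$ is an interval of integers with a \emph{weight} $v(I)>0$. A bond is the stretch between two consecutive sites, and it has an integer \emph{height} $h\ge1$. To avoid confusion, the bonds of $\ZZ^d$ are called \emph{edges} in Sections~\ref{env} and~\ref{ren}.

\medskip\noindent\textbf{Step 0.}
In a direction $i>m$ every point is a site of weight $1$, and every ladder is a bond. For this bond put $J'=J^i_x$.

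In a direction $i\le m$ proceed from left to right, and let $x$ be the first point not yet assigned.
\begin{itemize}
\item If $J^i_x\ge\exp(-d^{-2})$, then $\{x,x+1\}$ is a site of weight $2$. The next bond is the ladder $x+1$, and $J'=J^i_{x+1}$.
\item Otherwise $\{x\}$ is a site of weight $d^{-4}$. The next bond is the ladder $x$, and $J'=\exp(d^{-2})J^i_x$.
\end{itemize}
These $m$ directions provide the hypercubes from which the cluster starts to grow.

In all cases the variables $J'$ are i.i.d.\ with law \eqref{poisson}, and they are independent of the weights. Give a bond the height $h=\lceil\kappa^{-1}\log(1/J')\rceil$. Its edges are then open with probability at least $\frac12e^{-\kappa h}$. The heights are geometric on $\{1,2,\dots\}$ with parameter $\rho_0=\PP(h=1)=1-e^{-\alpha}$.

\medskip\noindent\textbf{Step $n+1$: merging.}
From left to right, group the sites of step $n$ into \emph{candidates}. A candidate absorbs the next site as long as it has fewer than $d$ members and the next bond has height $1$. If it stops with fewer than $d$ members, lower the height of the next bond by one. If it stops with $d$ members, leave that height unchanged. The members are the \emph{children} of the candidate. As an interval the candidate is their convex hull, and its weight is the sum of their weights.

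If $I$ is a site of step at least $l$, or a candidate of step greater than $l$, define
\[
Y_l(I)=\frac1{v(I)}\sum_{I'}v(I')\log v(I'),
\]
where $I'$ runs over the descendants of $I$ of step $l$. For a site of step $l$ we have $Y_l(I)=\log v(I)$. Taking $v$ to be the weight of such a site, set
\[
\bar v_l=\EE v,\qquad e_l=\EE[v\log v]/\bar v_l .
\]
We write $e^i_l$ when the direction matters.

\medskip\noindent\textbf{Step $n+1$: pruning.}
Let $\tilde v$ be the mean weight of a candidate. A candidate $I$ is \emph{regular} if
\begin{equation}\label{regular}
\tau^2\le\frac{v(I)}{\tilde v}\le\tau^{-2}
\qquad\text{and}\qquad
Y_{n+1-K}(I)\ge e_{n+1-K}-\frac1d,
\end{equation}
where the second condition is imposed only if $n+1\ge K$. The regular candidates are the sites of step $n+1$. Everything before the first of them is discarded. The stretch between two consecutive regular candidates is a bond of step $n+1$. Its height is the sum of the heights, after merging, of the bonds that separate the successive candidates in this stretch.

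\medskip
Let $\delta_n$ be the probability that a candidate of step $n+1$ is irregular. The geometric law is memoryless, and a geometric sum of independent geometric variables is geometric. By induction, the weighted genealogies of the sites of step $n$ are i.i.d., the heights are i.i.d.\ and independent of them, and the heights are geometric with parameter $\rho_n$, where
\begin{equation}\label{rho}
\rho_{n+1}=(1-\delta_n)\rho_n .
\end{equation}
A candidate of step $n+1$ has $\nu=\min(G,d)$ children, where $\PP(G>j)=\rho_n^j$ for $j\ge0$. The children are i.i.d.\ and independent of $\nu$. By \eqref{regular}, and directly when $l=0$,
\begin{equation}\label{range}
\text{$e_l$ and all values of $Y_l$ lie in one interval of length $4b$.}
\end{equation}

\begin{lemma}\label{envlemma}
In every direction, $\delta_n\le\tau$ for $n<n_*$, and
\begin{equation}\label{mean}
|\log\bar v_n-\log\bar v_0-\alpha n|\le1/d\qquad\text{for }n\le n_* .
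\end{equation}
Moreover, for every $i$ and every $n\le n_*$,
\begin{equation}\label{surplus}
\sum_{j\ne i}e^j_n\ge(d-1)\alpha n+\frac m{10}.
\end{equation}
\end{lemma}

\begin{proof}
In the first $m$ directions a site of step $0$ has two points with probability $(1+o(1))d^{-3}$. Hence $\bar v_0=(2+o(1))d^{-3}$ and $e_0=\log2-o(1)$ there. In every direction,
\[
\bar v_0\ge d^{-3},\qquad \min v\ge\frac{\bar v_0}{3d},\qquad Q_0\le d^4,
\]
where $Q_r=\EE v^2/\bar v_r^2$ for sites of step $r$.

Put $\varepsilon=\tau^{1/3}$, so that $n_*\varepsilon=o(1/d)$. Suppose that $\delta_r\le\tau$ for all $r<n$. In (a)--(c) we deduce \eqref{mean} and, if $n<n_*$, that $\delta_n\le\tau$.

\smallskip\noindent\emph{(a) Moments.}
By \eqref{rho}, $\rho_0(1-n_*\tau)\le\rho_r\le\rho_0$ for $r\le n$. So at each of these steps $\EE\nu=e^\alpha(1+O(\varepsilon))$ and $\EE[\nu(\nu-1)]\le3\alpha$. If $Q_r\le d^4$, the normalized second moment of the weight of a candidate is at most
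\[
Q_r/\EE\nu+3\alpha\le e^{-\alpha/2}d^4 .
\]
By Cauchy--Schwarz, conditioning on an event of probability at least $1-\tau$ multiplies its mean by $1+O(d^2\sqrt\tau)$. Thus $Q_{r+1}\le d^4$ and $\bar v_{r+1}=e^\alpha(1+O(\varepsilon))\bar v_r$ for $r<n$. This gives \eqref{mean}.

\smallskip\noindent\emph{(b) Small weights.}
For sites of step $r$ let $\varphi_r(t)=\EE e^{-tv}$ and $\psi_r=1/\varphi_r-1$. Let $\tilde\varphi_r=\EE\varphi_r^\nu$ and $\tilde\psi_r$ be the same quantities for the candidates formed from them. We have
\begin{equation}\label{laplace}
\begin{gathered}
\frac1{\EE\varphi_r^G}-1=\frac{\psi_r}{1-\rho_r},\qquad
\EE\varphi_r^G\le\tilde\varphi_r\le(1+\tau)\EE\varphi_r^G,\\
\tilde\varphi_r-\tau\le\varphi_{r+1}\le\frac{\tilde\varphi_r}{1-\tau}\quad(r<n).
\end{gathered}
\end{equation}
So if $\psi_r(t)\ge d^{-5}$, then $\tilde\psi_r(t)\ge e^\alpha(1-\varepsilon)\psi_r(t)$, and the same bound holds for $\psi_{r+1}(t)$ when $r<n$.

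Take $t=1/(\tau^2\tilde v)$, where $\tilde v$ is the mean weight of a candidate of step $n+1$. Let $l\le n$ be the first index with $t\bar v_l\ge1$. If $l=0$, then $\psi_0(t)\ge t\min v\ge t\bar v_0/(3d)$. If $l>0$, then $t\bar v_l\le2$ and, with $U=v/\bar v_l$, Cauchy--Schwarz gives
\[
\psi_l(t)\ge\EE[1-e^{-U}]\ge\EE\frac U{1+U}\ge\frac1{1+Q_l}.
\]
In both cases $\psi_l(t)\ge d^{-5}t\bar v_l\ge d^{-5}$. From then on, each step multiplies $\psi_r(t)/\bar v_r$ by at least $1-O(\varepsilon)$. Hence $\tilde\psi_n(t)\ge\frac12d^{-5}t\tilde v$, and a candidate of step $n+1$ satisfies
\[
\PP(v<\tau^2\tilde v)\le e\,\tilde\varphi_n(t)\le6d^5\tau^2 .
\]
Markov's inequality gives $\PP(v>\tau^{-2}\tilde v)\le\tau^2$.

\smallskip\noindent\emph{(c) Concentration of $Y_l$.}
Fix $l\le n$. For sites of step $r\in[l,n]$ put
\[
c_r=\EE[vY_l]/\bar v_r,\qquad F_r=v\,(Y_l-c_r)/\bar v_r .
\]
Then $c_l=e_l$, and $\|F_l\|_2\le4bd^2\le d^3$ by \eqref{range}. The quantity $v(Y_l-c_r)$ is centred and additive over children. For a candidate, after division by the mean candidate weight, it therefore has second moment $\|F_r\|_2^2/\EE\nu$. Conditioning on regularity, and using Cauchy--Schwarz and (a), we get for $r<n$
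\[
|c_{r+1}-c_r|\le3\sqrt\tau\,\|F_r\|_2,\qquad
\|F_{r+1}\|_2\le\frac{1+O(\varepsilon)}{\sqrt{\EE\nu}}\|F_r\|_2\le e^{-\alpha/4}\|F_r\|_2 .
\]
Consequently
\begin{equation}\label{conc}
\|F_n\|_2\le d^3e^{-\alpha(n-l)/4},\qquad |c_n-e_l|\le\varepsilon .
\end{equation}
If $n+1\ge K$, take $l=n+1-K$, so that $\|F_n\|_2\le2d^3\tau^{10}$. A candidate with $v\ge\tau^2\tilde v$ and $Y_l<e_l-1/d$ has $v|Y_l-c_n|/\tilde v\ge\tau^2/(2d)$. By Chebyshev's inequality this has probability at most $16d^8\tau^{16}$. Together with (b), this gives $\delta_n\le\tau$ and completes the induction.

\smallskip\noindent\emph{(d) The surplus.}
By Jensen's inequality, $e_n\ge\log\bar v_n$. Suppose first that $\alpha n\le1/4$. For $j>m$ we have $e^j_n\ge\alpha n-1/d$. For $j\le m$, use $\log v\ge Y_0$ and \eqref{conc} with $l=0$ to get
\[
e^j_n\ge e^j_0-\varepsilon\ge\tfrac12\ge\alpha n+\tfrac14 .
\]
Summing over $j\ne i$ gives \eqref{surplus}.

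Now let $\alpha n>1/4$. Put $l=n-\lceil1/(4\alpha)\rceil\ge0$ and $t=1/\bar v_n$. By Jensen's inequality, $\varphi_r(t)\ge e^{-t\bar v_r}\ge e^{-1}$ for $r\le n$. In particular $\psi_l(t)\le\exp(e^{-1/4})-1+o(1)$. Also \eqref{laplace} gives $\psi_{r+1}(t)\le e^\alpha\psi_r(t)+O(\tau)$. Hence
\[
\psi_n(t)\le e^{1/4}\big(\exp(e^{-1/4})-1\big)+o(1)<1.52 .
\]
With $U=v/\bar v_n$ it follows that $\EE|U-1|\ge\EE e^{-U}-e^{-1}\ge1/40$. Pinsker's inequality now gives
\[
e_n-\log\bar v_n=\EE[U\log U]\ge\tfrac12(\EE|U-1|)^2\ge10^{-4}.
\]
The left side of \eqref{surplus} is thus at least $(d-1)(\alpha n+10^{-4})-3m\log d-1$, which suffices by \eqref{params}.
\end{proof}

\section{Renormalization}\label{ren}

Throughout this section the environment is fixed, together with the sites, candidates and bonds that it determines.

\subsection{The renormalized lattice}

A \emph{cell} of step $n$ is a product of $d$ sites of step $n$, one from each direction. An \emph{$i$-section} is a product $T=\prod_{j\ne i}I_j$ of $d-1$ such sites. Its weight is $V(T)=\prod_{j\ne i}v(I_j)$.

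\begin{definition}\label{good}
An $i$-section of step $n$ is \emph{good} if
\begin{equation}\label{goodeq}
\sum_{j\ne i}\big(Y_l(I_j)-e^j_l\big)\ge-(K-n+l)\Delta
\end{equation}
for every integer $l$ with $\max(0,n-K+1)\le l\le\min(n,n_*-K)$. A cell is \emph{good} if at least one of its $d$ sections is good.
\end{definition}

At step $n_*$ the range of $l$ is empty, so all sections and all cells are good.

\begin{lemma}\label{sections}
\emph{(i)} A good section $T$ of step $n\le n_*$ satisfies
\[
\log V(T)\ge\kappa(n+1)+m/20 .
\]
If $n>n_*-K$, it also satisfies $\log V(T)\ge(1+\eta)\kappa n-3bd$.

\emph{(ii)} Let $T$ be a good $i$-section of step $n+1$, and let $I$ be any candidate of step $n+1$ in direction $i$. In each of the $d$ factors of $I\times T$, choose a child independently, with probability proportional to its weight. Then, for every $i'$, the $i'$-section of the resulting cell is good with probability at least $1-\tau$.
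\end{lemma}

\begin{proof}
(i) If $n\le n_*-K$, combine \eqref{goodeq} for $l=n$ with \eqref{surplus} and \eqref{params}. If $n>n_*-K$, then every site has $\log v\ge\alpha n-3b$, by \eqref{regular} and \eqref{mean}. This gives the second bound. It implies the first, because $\eta n$ exceeds every power of $d$.

(ii) Fix $l$ in the range of Definition~\ref{good} for step $n$. The sum in \eqref{goodeq}, computed for $T$, is at least $-(K-n-1+l)\Delta-1$. This holds by the goodness of $T$ if $l>n+1-K$, and by \eqref{regular} if $l=n+1-K$. Omitting direction $i'$ instead of direction $i$ changes the sum by at most $8b$, by \eqref{range}.

The mean of $Y_l$ at a random child is $Y_l$ at its parent. So \eqref{goodeq} can fail for the chosen section only if its left side is at least $\Delta/2$ below its mean. By Hoeffding's inequality and \eqref{range}, this happens for some $l$ with probability at most
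\[
K\exp\Big(-\frac{\Delta^2}{32db^2}\Big)=K\exp\big(-d^{9/50}/32\big)\le\tau.\qedhere
\]
\end{proof}

We will connect the children of a cell by the following canonical-path argument.

\begin{lemma}\label{lines}
Let $X$ be a random point with independent coordinates in a product of $d$ finite sets. Suppose that some axis-parallel lines are marked, and that for each $i$ the line through $X$ in direction $i$ is marked with probability at least $1-\xi$. Call two points equivalent if they can be joined along marked lines. Then some equivalence class $\mathcal G$ has the following property: for each $i$, with probability at least $1-(d+1)\xi$, the line through $X$ in direction $i$ is marked and contained in $\mathcal G$.
\end{lemma}

\begin{proof}
Move from $X$ to an independent copy $X'$ by changing one coordinate at a time. The line used in move $i$ has the law of the line through $X$ in direction $i$. So $X$ and $X'$ are equivalent with probability at least $1-d\xi$, and some class $\mathcal G$ has probability at least $1-d\xi$. A marked line through a point of $\mathcal G$ is contained in $\mathcal G$.
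\end{proof}

\subsection{Percolation on the renormalized lattice}

Let a bond in direction $i$ lie between the intervals $I<I'$, and let $T$ be an $i$-section. The \emph{corridor} of this bond over $T$ consists of the edges of $[\max I,\min I']\times T$ that belong to neither $I\times T$ nor $I'\times T$. At any given step, distinct cells and corridors have no edge in common. Put
\[
\sigma_n=d^{2dn}\exp(-e^{m/40}),\qquad \theta_n=\tfrac14(1-3d\tau)^n .
\]
For $n\le n_*$ we have $\sigma_n\le\exp(-e^{m/50})$ and $\theta_n\ge1/8$.

\begin{lemma}[Main estimate]\label{estimate}
Let $n\le n_*$. For each good cell $C$ of step $n$ one can define an event ``$C$ is open'' and, on this event, a nonempty set of vertices of $C$, called its \emph{core}. Both depend only on the edges of $C$, and any two vertices of the core are joined by an open path in $C$. They satisfy the following.

\emph{(i)} $C$ is open with probability at least $1-\sigma_n$.

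\emph{(ii)} Let $T$ be a good $i$-section, and let $I,I'$ be consecutive sites in direction $i$, separated by a bond of height $h$. Fix any configurations in $I\times T$ and $I'\times T$ that make both cells open. Then their cores are joined by an open path in the corridor with probability at least
\begin{equation}\label{cross}
(1-\sigma_n)^h\Big(1-\exp\big(-\theta_nV(T)e^{-\kappa(n+h)}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first record an inequality for bonds in series. If $S\ge4$ and $h_1,h_2\ge1$, then
\begin{equation}\label{series}
\big(1-e^{-Se^{-\kappa h_1}}\big)\big(1-e^{-Se^{-\kappa h_2}}\big)\ge1-e^{-Se^{-\kappa(h_1+h_2)}} .
\end{equation}
To see this, put $x_j=Se^{-\kappa h_j}$ and assume $x_1\le x_2$. The number $y=e^{-\kappa h_2}$ is at most $\frac14\min(1,x_2)$, and the right side of \eqref{series} is $1-e^{-x_1y}$. If $x_1\le1$, the left side is at least $(1-e^{-1})^2x_1\min(1,x_2)\ge x_1y$. If $x_1>1$, it is at least $1-2e^{-x_1}\ge1-e^{-x_1/4}$.

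\smallskip\noindent\emph{Step 0.}
A good cell is a hypercube of some dimension $t$. The weight of a site is at most its cardinality, so $2^t\ge e^{m/20}$ by Lemma~\ref{sections}(i). Each edge of the hypercube is closed with probability at most $d^{-2}$. Declare the cell open if, in each of its $t$ directions, the proportion of closed edges is at most $2d^{-2}$. By Hoeffding's inequality this fails with probability at most $d\exp(-2^td^{-4})\le\sigma_0$.

In an open cell, apply Lemma~\ref{lines} to a uniform vertex with $\xi=2d^{-2}$, marking the open edges and all one-point lines. Take $\mathcal G$ as the core. It contains at least three quarters of each face. So in (ii) at least $V(T)/2$ edges run from one core to the other. Each is open with probability at least $\frac12e^{-\kappa h}$, and this gives \eqref{cross}.

\smallskip\noindent\emph{From $n$ to $n+1$: cores.}
We define cores for all products $C=I\times T$ in which $T$ is a good section of step $n+1$ and $I$ is a candidate, regular or not. These include all good cells of step $n+1$.

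The cells of step $n$ formed from the children of the factors of $C$ make up a product set. Mark a line of this set if its section is good. All cells on a marked line are good. By Lemma~\ref{sections}(ii), we can apply Lemma~\ref{lines} with $\xi=\tau$. Fix a resulting class $\mathcal G(C)$. It depends only on the environment.

Declare $C$ open if all cells on marked lines are open and the cores of consecutive cells on each marked line are joined in their corridor. The core of $C$ is the union of the cores of the cells in $\mathcal G(C)$. It is connected by open paths in $C$.

At most $d^d$ cells and $d^{d+1}$ corridors are involved, and all these corridors have height $1$. By \eqref{cross} and Lemma~\ref{sections}(i), such a corridor fails to join two open cells with probability at most $\sigma_n+\exp(-e^{m/20}/8)\le2\sigma_n$. Therefore $C$ fails to be open with probability at most
\begin{equation}\label{closed}
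3d^{d+1}\sigma_n\le\sigma_{n+1}/2 .
\end{equation}
This proves (i).

\smallskip\noindent\emph{From $n$ to $n+1$: crossings.}
Let $T$ be a good $i$-section of step $n+1$, and put $S=\theta_{n+1}V(T)e^{-\kappa(n+1)}$. By Lemma~\ref{sections}(i), $S\ge4$.

Consider first two consecutive candidates $I,I'$ in direction $i$. They are separated by a bond of step $n$. Let its height be $h$ before merging and $\tilde h$ afterwards, so that $h\le\tilde h+1\le2\tilde h$. Fix configurations that make $I\times T$ and $I'\times T$ open.

The sections $T'$ of step $n$ formed from children of the factors of $T$ have total weight $V(T)$. Keep those $T'$ for which the lines over $T'$ in both products are marked and lie in the respective classes $\mathcal G$. By Lemma~\ref{lines}, the sections kept have total weight at least $(1-2(d+1)\tau)V(T)\ge(1-3d\tau)V(T)$. Each gives an independent attempt to join the two cores, and \eqref{cross} applies to this attempt.

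For $0\le c\le1$ and $x_j\ge0$ we have
\[
1-\prod_j\big(1-c(1-e^{-x_j})\big)\ge c\,\big(1-e^{-\sum_jx_j}\big).
\]
Indeed, take independent events of probabilities $1-e^{-x_j}$ and retain each with probability $c$. The left side is the probability that some retained event occurs. The right side is the probability that some event occurs and the first one to occur is retained. So the two cores are joined with probability at least
\begin{equation}\label{piece}
(1-\sigma_n)^{2\tilde h}\big(1-\exp(-Se^{-\kappa\tilde h})\big).
\end{equation}

A bond of step $n+1$ consists of $r\ge1$ such pieces, with heights $\tilde h_1,\dots,\tilde h_r$, and of $r-1$ irregular candidates between them. Its height is $H=\sum_j\tilde h_j\ge r$. By \eqref{closed}, the products of these candidates with $T$ are all open with probability at least $(1-\sigma_{n+1}/2)^H$. Given their configurations, the $r$ crossings are independent. Multiply the bounds \eqref{piece}, apply \eqref{series} repeatedly, and use
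\[
(1-\sigma_n)^2(1-\sigma_{n+1}/2)\ge1-\sigma_{n+1}.
\]
The result is $(1-\sigma_{n+1})^H(1-\exp(-Se^{-\kappa H}))$, which is \eqref{cross} at step $n+1$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{arm}}\label{proofs}

\subsection{Upper bounds on $\lambda_c$}\label{upper}

The bound $\lambda_c(d)\le1/(d-2)$ is the case $k=d-1$ of Theorem~\ref{slabs}. For \eqref{allorders} it suffices to prove percolation at $\lambda=(1+\eta)/(d-1)$, since $\eta\le\exp(-d^{1/200})$ for large $d$.

At step $n_*$ all cells and sections are good. By Lemma~\ref{sections}(i),
\[
\theta_{n_*}V(T)e^{-\kappa n_*}\ge S_*:=\exp(\eta\kappa n_*/2)
\]
for every section $T$. Cells and corridors have disjoint edge sets. Lemma~\ref{estimate} therefore shows that, given the environment, the cells dominate a site-bond model on $\ZZ_+^d$ in which $\sigma=\sigma_{n_*}$ and a bond of height $h$ has parameter
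\[
p(h)=(1-\sigma)^h\big(1-\exp(-S_*e^{-\kappa h})\big).
\]
The heights are independent, and identically distributed in each direction. By \eqref{rho} and Lemma~\ref{envlemma}, they satisfy $\PP(h>j)\le e^{-\alpha(1-\eta/10)j}$.

We check \eqref{HM} with $s=(1+\eta/2)/(d-1)$ and $M=\exp(\eta^{-2})=\exp(\tau^{-1/50})$, as Remark~\ref{quant} allows. Clearly $\sigma\le M^{-3d}$. If $h\le\eta n_*/4$, then
\[
1-p(h)\le n_*\sigma+\exp\big(-\sqrt{S_*}\big)\le M^{-3d}.
\]
Also $s\kappa\le\alpha(1-\eta/4)$, so for every $h$,
\[
p(h)^{-s}\le(1-\sigma)^{-h}(1+e^{\kappa h})^s\le2e^{\alpha(1-\eta/5)h}.
\]
It follows that
\[
\EE\big[p(h)^{-s};\,p(h)<1-M^{-3d}\big]\le4\sum_{h>\eta n_*/4}e^{-\alpha\eta h/10}\le\frac{80}{\alpha\eta}\,e^{-\alpha\eta^2n_*/40}.
\]
Since $\eta^2n_*\sim\tau^{-2/25}$, this is at most $M^{-2}$. By Proposition~\ref{criterion}, with positive probability the cores of infinitely many cells are connected to each other. Hence the original model percolates. \qed

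\subsection{The lower bound and the critical one-arm probability}

Now fix any $d\ge2$. For the Poisson model put
\[
\pi_\lambda(r)=\PP(0\leftrightarrow\partial B_r),\qquad \gamma(\lambda)=d-1-1/\lambda .
\]
For fixed $r$, the function $\pi_\lambda(r)$ is continuous in $\lambda$.

\begin{lemma}\label{finite}
For each $c\in(0,1/10]$ there is $r_0=r_0(c,d)$ with the following property. If $0\le\gamma(\lambda)\le c/2$ and $\pi_\lambda(r)\le r^{-c}$ for one integer $r\ge r_0$, then the model does not percolate.
\end{lemma}

\begin{proof}
Let $R=\lceil r^{1+2c}\rceil$, which exceeds $3r$ when $r$ is large. Call a ladder weak if its parameter is at most $t=(R^{-1}\log R)^{1/\lambda}$. Outside an event of probability $2d/R$, each of the intervals $[R,2R)$ and $[-2R,-R)$ contains a weak ladder in every direction. An open path from $0$ to $\partial B_{2R}$ must then leave a box bounded by weak ladders.

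Up to a factor $2d$, we may suppose that it first leaves through a bond $\langle y,y+\mathbf e_1\rangle$, where $y\in B_{2R}$ and $y_1\ge R$. For a given $y$, the probability that this bond is open and its ladder is weak is at most $t^{1+\lambda}$. Two further events occur: $0$ is joined to $\partial B_r$ in $B_r$, and $y$ is joined to $y+\partial B_r$ in $(y+B_r)\cap\{z_1\le y_1\}$. Each has probability at most $\pi_\lambda(r)$.

If $|y_j|>2r$ for all $j$, these three events use disjoint sets of ladders and are independent. There are at most $CrR^{d-1}$ other points $y$, where $C$ denotes constants depending only on $d$. Hence
\begin{align*}
\pi_\lambda(2R)&\le\frac{2d}R+CR^dt^{1+\lambda}\Big(\pi_\lambda(r)^2+\frac rR\Big)\\
&\le\frac{2d}R+C(\log R)^dR^{\gamma(\lambda)}r^{-2c}\le C(\log R)^dR^{-7c/6}.
\end{align*}
In the last step we used $2c/(1+2c)\ge5c/3$. If $r_0$ is large, this is at most $(2R)^{-c}$. We can thus repeat the argument with $2R$ in place of $r$, and so $\pi_\lambda(r)\to0$ as $r\to\infty$.
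\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
At $\lambda=1/(d-1)$, Proposition~\ref{barrier} with $k=d$ and $\beta=1$ gives $c\in(0,1/10]$ such that $\pi_\lambda(r)<r^{-c}$ for all large $r$. Fix one such $r\ge r_0(c,d)$. By continuity, the hypotheses of Lemma~\ref{finite} hold for some $\lambda>1/(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arm}]
By Theorem~\ref{main}, $c=3\gamma_d$ lies in $(0,1/10]$ when $d$ is large. Suppose that $\pi_{\lambda_c}(r)<r^{-c}$ for some $r\ge r_0(c,d)$. Then the hypotheses of Lemma~\ref{finite} hold for some $\lambda>\lambda_c$, which is impossible.
\end{proof}

\section{Applications to slabs and to the Potts model}\label{app}

\begin{proof}[Proof of Theorem~\ref{slabs}]
If \eqref{surface} fails, apply Proposition~\ref{barrier} to each of the countably many $k$-slabs.

Suppose that \eqref{surface} holds. Take $\sigma_*$ and an integer $w\ge w_*$ from Corollary~\ref{thick}. Almost surely there are $w-1$ consecutive ladders in direction $k+1$ whose parameters are all at least $1-\sigma_*/w$. Let $I$ be the interval of $w$ points that they join. Condition on the environment in direction $k+1$, which is independent of that in the first $k$ directions.

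Declare $z\in\ZZ^k$ open if all bonds of the segment $\{z\}\times I\times\{0\}^{d-k-1}$ are open. This fails with probability at most $\sigma_*$. Two neighbouring segments, separated by the ladder $(i,x)$, are joined by an open bond with probability
\[
1-(1-J^i_x)^w\ge\frac{wJ^i_x}{1+wJ^i_x}.
\]
Given the environment, all these events are independent. By Corollary~\ref{thick}, the set $\ZZ^k\times I\times\{0\}^{d-k-1}$ contains an infinite open path with positive probability. This probability is one, by ergodicity along the diagonal of $\ZZ^k$.
\end{proof}

For the Potts model we use the random-cluster comparison inequalities \cite{ACCN}. Let $\mu$ be the infinite-volume measure with boundary condition $1$, and let $\mathsf m=(q\,\mu(\text{the spin at $0$ is }1)-1)/(q-1)$ be the spontaneous magnetization. For a bond with coupling $\beta J$ put
\[
p^+=1-e^{-\beta J},\qquad p^-=\frac{p^+}{p^++q(1-p^+)}.
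\]
The inequalities state that $P_{p^-}(0\leftrightarrow\infty)\le\mathsf m\le P_{p^+}(0\leftrightarrow\infty)$, where $P_{p^\pm}$ is independent bond percolation with these parameters.

\begin{proof}[Proof of Theorem~\ref{potts}]
We have $p^+\le\min(1,\beta J)$. So if \eqref{surface} fails, Proposition~\ref{barrier} gives $\mathsf m=0$ almost surely.

We also have $p^-\ge wJ/(1+wJ)$ with $w=\beta/q$. If \eqref{surface} holds and $\beta\ge qw_*$, then Corollary~\ref{thick} and ergodicity show that $P_{p^-}$ has an infinite cluster in almost every environment. All its parameters are positive, so the FKG inequality gives $P_{p^-}(0\leftrightarrow\infty)>0$.
\end{proof}

\begin{remark}
We have not determined $\lambda_c(d)$ exactly in any fixed dimension, and we have not tried to optimize the exponent in \eqref{allorders} or the dimension from which it holds. In dimension three our results give $\frac12<\lambda_c(3)\le1$, with slab threshold exactly $1$. We do not know whether these two thresholds differ. Theorem~\ref{arm} also leaves open whether the model percolates at $\lambda_c$.
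\end{remark}

\end{document}
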